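# Delay time of the attoclock from the Stark resonance

Claude

*Autonomous unpublished manuscript*

*Exact field dependence in the low-frequency limit*

**Abstract.** Kullie and Ivanov proposed that the attoclock delay equals $I_p/(8ZF)$ at field strength $F$. We derive the delay in the low-frequency limit without expanding in the field or in the binding potential. With depletion divided out, it is $\tau=d\ln(w/\Gamma)/d\Gamma$, where $\Gamma$ is the width and $w$ the outgoing flux of the normalized Stark resonance. For hydrogen we evaluate this to all orders in $F$. It is determined by half the period of the bound Stark motion, and begins $\tau=\pi(1+\frac32F+\frac{125}{8}F^2+\frac{1377}{16}F^3+\dots)$ a.u. For a single active electron with a Coulomb tail we obtain the first two corrections to the known leading term. For a zero-range potential we obtain the exponentially small negative delay with its prefactor. The delay stays finite as $F\to0$, so a $1/F$ law cannot hold independently of the frequency.

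## I. Introduction

The attoclock converts the emission angle of a photoelectron in a nearly circular field into a time. Whether that time reflects the passage through the barrier has been disputed since the first experiments [1,2]. Deciding this requires knowing what the Schrödinger equation predicts for the reading.

Kullie and Ivanov [3], extending Kullie's model [4], give for the nonadiabatic and adiabatic field calibrations, respectively,

$$
\tau_{dion}=\frac{I_p}{8ZF},\qquad \tau_{T,d}=\frac{1}{2\left(I_p-\sqrt{I_p^2-4ZF}\right)} .\tag{1}
$$

Here $I_p=\kappa^2/2$ is the ionization potential, $Z$ is the effective charge, and atomic units are used. Neither expression contains the laser frequency $\omega$. They are supported by comparison with data and with numerical solutions for $V=-Z/r$, but are not derived from the Schrödinger equation.

Systematic treatments start from small $\lambda=F/\kappa^3$. The Coulomb impulse after the tunnel exit gives the delay $\pi Z/\kappa^3$ [5]. Corrections in the Keldysh parameter $\gamma_K=\omega\tau_K$, with $\tau_K=\kappa/F$, are given in [6]. The analytical $R$-matrix theory covers all $\gamma_K$ to first order in the Coulomb action, and writes the delay as the energy derivative of a phase [7,8]. Second-order eikonal terms have been studied in one dimension [9]. Classical models use a parabolic exit point [10] or Rutherford scattering [11]. For short-range potentials, Klaiber and co-workers found a negative delay from sub-barrier recollisions in the strong-field approximation, and recently extended it to the nonadiabatic regime [12].

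We know of no formula for the delay that is exact in the field strength, nor of its expansion to all orders for a Coulomb atom. We obtain both for $\omega\to0$. We build on the adiabatic theory of Tolstikhin and Morishita [13], in which the atom follows the Siegert state (Stark resonance) of the instantaneous field [14]. A delay is an effect of first order in $\omega$, one order beyond that theory's leading term. The main step is to show that it can nevertheless be computed from the static state alone.

## II. Field-ionization time delay

### A. Arbitrary field strength

Let $H=\mathbf p^2/2+V(r)+\mathbf F(t)\cdot\mathbf r$, with $V=-Z/r$ outside a finite core and an initial $s$ state. The field $\mathbf F=-\dot{\mathbf A}$ depends on $\sigma=\omega t$ and does not vanish during the emission. We make the usual two assumptions of adiabatic attoclock theory. The wave function near the atom is the adiabatic series of a single resonance, and no electron returns to the ion.

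An electron with final momentum $\mathbf p$ has the clock reading $T$ defined by

$$
[\mathbf p+\mathbf A(T)]\cdot\mathbf F(T)=0 .\tag{2}
$$

Let $W(T)\,dT$ be the probability of a reading in $dT$, and define

$$
N(T)=1-\int_{-\infty}^{T}W\,dT',\qquad h(T)=\frac{W(T)}{N(T)} .\tag{3}
$$

Thus $h$ is the ionization rate shown by the clock, with depletion divided out.

For a static field along $z$, put $\xi=r+z$ and $\eta=r-z$. Let $\Phi$ be the Siegert state, with energy $E_r=E_0-i\Gamma/2$. We normalize it by $(\Phi|\Phi)=\int\Phi^2d^3r=1$, without complex conjugation and with the outgoing coordinate rotated into the complex plane.

The flux of $\Phi$ through a distant surface $\eta=R$ has the form $w\,e^{\Gamma\sqrt{R/F}}[1+o(1)]$, which defines $w$ (see Eq. 10). By the continuity equation this flux equals $\Gamma\int_{\eta<R}|\Phi|^2d^3r$. Hence

$$
\Lambda(F)\equiv\frac w\Gamma=\lim_{R\to\infty}e^{-\Gamma\sqrt{R/F}}\int_{\eta<R}|\Phi|^2d^3r .\tag{4}
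$$

In the slowly varying field, write $\psi=e^{-i\int E_rdt}[c(\sigma)\Phi+\omega\Phi_1+\dots]$. The first-order equation is $(H-E_r)\Phi_1=i\partial_\sigma(c\Phi)$. Since $H$ is symmetric in the product $(\cdot|\cdot)$, solvability requires $c'+c\,(\Phi|\partial_\sigma\Phi)=0$. But $(\Phi|\partial_\sigma\Phi)=\frac12\partial_\sigma(\Phi|\Phi)=0$, so $c$ is constant. This includes rotation of the field.

Now look at the electrons with reading $T$ at the time $T+\Delta$, where $1\ll\Delta\ll\omega^{-1/2}$. There the wave is semiclassical, and the Coulomb impulse still to come is $O(\Delta^{-3})$. By Eq. 2 these electrons move downfield with speed $F\Delta$. Whatever their transverse momenta, they lie on the surface

$$
\sqrt{\eta/F}=\Delta+O(\Delta^{-1})+O(\omega\Delta^2).
$$

Electrons with earlier readings have crossed this surface, and all others have not. So $N(T)$ is the probability remaining on the atomic side of it.

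At leading order this probability is $|c|^2e^{-\int^{T+\Delta}\Gamma dt}\int_{\eta<F\Delta^2}|\Phi|^2d^3r$. By Eq. 4 the dependence on $\Delta$ cancels, as it must in every order of the matching. The higher terms of the series depend on time only through $\sigma$. Therefore

$$
N(T)=|c|^2e^{-\int^T\Gamma dt}\left[\Lambda(F(T))+\omega\Lambda_1(\omega T)+O(\omega^2)\right],\tag{5}
$$

with a smooth coefficient $\Lambda_1$.

We do not need $\Lambda_1$. The rate $h=-d\ln N/dT$ is a logarithmic derivative, so $\Lambda_1$ enters it only at order $\omega^2$:

$$
h(T)=\Gamma(F(T))-\frac{d}{dT}\ln\Lambda(F(T))+O(\omega^2).\tag{6}
$$

Wherever $d\Gamma/dF\ne0$, this is the static rate at a shifted time:

$$
\boxed{\,h(T)=\Gamma\big(F(T-\tau)\big)+O(\omega^2),\qquad \tau(F)=\frac{d\ln\Lambda/dF}{d\Gamma/dF}\,}\tag{7}
$$

This is our main result. It contains no tunnel exit and no expansion in $F$ or $V$, and it applies below and above the barrier-suppression field. The flux $w$ and the width $\Gamma$ agree only in the weak-field limit [14]. The attoclock measures their difference.

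### B. The hydrogenic atom

For $V=-Z/r$ the state separates as $\Phi=X(\xi)y(\eta)/\sqrt{2\pi\eta}$, with

$$
(\xi X')'+\left(\beta_1+\tfrac12E\xi-\tfrac14F\xi^2\right)X=0,\qquad\int_0^\infty X^2d\xi=1,\tag{8}
$$

$$
y''+Qy=0,\qquad Q=\frac1{4\eta^2}+\frac{\beta_2}{\eta}+\frac E2+\frac{F\eta}4,\qquad \beta_2=Z-\beta_1 .\tag{9}
$$

For the ground state, $\beta_1(E)$ is the lowest eigenvalue of Eq. 8. The outgoing and incoming solutions of Eq. 9 are

$$
y_\pm\simeq\sqrt2\,(F\eta)^{-1/4}\exp\left[\pm i\left(\tfrac13\sqrt F\,\eta^{3/2}+E\sqrt{\eta/F}\right)\right].\tag{10}
$$

With $y=fy_+$ at $E=E_r$, the flux coefficient is $w=|f|^2\int|X|^2d\xi$.

Let $y_0\simeq\sqrt\eta$ be the regular solution. Write $\{y_1,y_2\}=y_1y_2'-y_1'y_2$ and $J_\pm=\{y_0,y_\pm\}$. Then $2iy_0=J_+y_--J_-y_+$, the scattering matrix is $S=J_-/J_+$, and $J_+(E_r)=0$.

The Hellmann–Feynman theorem gives $\partial_EQ=(\eta+\int\xi X^2d\xi)/2\eta$. With the volume element $\frac14(\xi+\eta)\,d\xi\,d\eta\,d\varphi$, this yields $(\Phi|\Phi)=\frac12\int\partial_EQ\,y^2d\eta$. Integrating the identity $\{\partial_Ey_1,y_2\}'=\partial_EQ\,y_1y_2$ gives $J_+'(E_r)=\int\partial_EQ\,y_0y_+d\eta$. Since $y_0=\frac i2J_-y_+$ at $E_r$, we get $f^2=iJ_-(E_r)/J_+'(E_r)$.

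Factor out the pole by writing $S=S_b(E)(E-E_r^*)/(E-E_r)$. Then $f^2=\Gamma S_b(E_r)$, and at every field strength

$$
\Lambda=|S_b(E_r)|\int_0^\infty|X(\xi;E_r)|^2d\xi .\tag{11}
$$

Equations 7 and 11 reduce the delay to two ordinary differential equations.

For weak fields they can be evaluated to all orders. Put $E=-\kappa^2/2$, and define $\nu$ by inverting the perturbation series [15] of Eq. 9:

$$
\frac{\beta_2}{\kappa}=\nu-\lambda\left(\frac32\nu^2+\frac18\right)-\lambda^2\frac{\nu(68\nu^2+19)}{16}+\dots\tag{12}
$$

The levels have $\nu=n_2+\frac12$. The series for $\beta_1/\kappa$ follows from $\nu\to n_1+\frac12$ and $\lambda\to-\lambda$.

Appendix A shows that, on a small fixed circle around the level,

$$
S(E)=e^{2i\delta(E)}[1+O(F^\infty)],\qquad\delta=\pi\nu+\frac\pi4 ,\tag{13}
$$

and that $J_+$ has exactly one zero inside. Here $O(F^\infty)$ means smaller than every power of $F$.

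Because $\Gamma=O(F^\infty)$, $S_b$ also obeys Eq. 13 on the circle. It is analytic and nonzero inside, so by the maximum principle the estimate holds there too. Cauchy's formula extends the estimate to derivatives.

For real $E$, $|S_b|=1$. Hence $S_b=e^{2i\delta_b}$ with $\delta_b$ real on the real axis, and $\ln|S_b(E_r)|=\Gamma\delta_b'(E_0)+O(\Gamma^3)$. Moreover $\int|X|^2d\xi=1+2\int(\operatorname{Im}X)^2d\xi=1+O(\Gamma^2)$. Therefore

$$
\ln\Lambda=\Gamma\tau_W,\qquad\tau_W=\pi\,\partial_E\nu+O(F^\infty).\tag{14}
$$

These estimates persist for $F$ in a small complex sector, so they may also be differentiated in $F$.

At fixed $n_1$, the equation $\nu=n_2+\frac12$ defines the Stark series $E(n_1,n_2;F)$. Its coefficients are explicit functions of $n_2$ and can be differentiated. Equations 7 and 14 thus give, to all orders in $F$,

$$
\boxed{\,\tau=\tau_W+\frac{\Gamma}{d\Gamma/dF}\,\frac{d\tau_W}{dF},\qquad\tau_W=\frac{\pi}{\partial E/\partial n_2}\,}\tag{15}
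$$

For $Z=1$, with $n=n_1+n_2+1$ and $q=n_1-n_2$, the Stark series is [15]

$$
E=-\frac1{2n^2}+\frac32nqF-\frac{n^4}{16}(17n^2-3q^2+19)F^2+\frac{3n^7q}{32}(23n^2-q^2+39)F^3+\dots\tag{16}
$$

At $n=1$, $q=0$ we find $\partial E/\partial n_2=1-\frac32F-\frac{89}8F^2-\frac{93}{16}F^3+\dots$, so

$$
\tau_W=\pi\left(1+\tfrac32F+\tfrac{107}8F^2+\tfrac{681}{16}F^3+\dots\right).
$$

The width $\Gamma=4F^{-1}e^{-2/(3F)}[1+O(F)]$ gives $\Gamma/(d\Gamma/dF)=\frac32F^2(1+\frac32F+\dots)$. Hence

$$
\tau=\pi\left(1+\frac32F+\frac{125}{8}F^2+\frac{1377}{16}F^3+O(F^4)\right).\tag{17}
$$

For other charges, $\tau(F;Z)=Z^{-2}\tau(F/Z^3;1)$.

### Note on the offset angle

Let $\phi_0(T)$ be the polar angle of $-\mathbf A(T)$. The angle of $\mathbf p$ differs from $\phi_0(T)$ by a term of order $\omega$ that is linear in the transverse momentum. This term averages to zero because $\Phi$ is axially symmetric. Up to relative order $\omega^2$, the angular distribution integrated over the other momentum components is therefore $h\,e^{-\int h\,dT}/\dot\phi_0$.

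Take a pulse symmetric about its maximum at $t=0$, with depletion weak enough that the peak stays near $T=0$. Linearizing the peak condition gives the offset angle

$$
\theta=\dot\phi_0\,\frac{c_1\tau-\Gamma}{c_1+c_2},\qquad c_1=-\frac{d^2\ln\Gamma}{dt^2},\quad c_2=\frac{d^2\ln\dot\phi_0}{dt^2},\tag{18}
$$

with all quantities taken at $t=0$. For a circular vector potential with any such envelope, $\theta=\omega(\tau-\Gamma/c_1)$. The second term is the familiar depletion shift [7].

## III. Discussion

The quantity $\tau_W$ is a Wigner delay [16]. It is half the delay of an electron that arrives from downfield and is reflected by the outside of the barrier. On the other hand, $2\pi/(\partial E/\partial n_2)$ is the period of the bound $\eta$ motion. Equation 15 says that the outer delay equals half the inner period to all orders.

At $F=0$ this identifies the known value $\pi Z/\kappa^3$ as half the Kepler period. Beyond that, Eq. 15 contains wave corrections. For example, the 19 in Eq. 16 is absent from the Bohr–Sommerfeld energy, and it adds $19\pi F^2/4$ to the delay.

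For hydrogen at $F=0.04$, the displayed terms of Eq. 17 give 83 as. The leading term alone gives 76 as, and the two expressions in Eq. 1 give 38 as and 60 as.

The field dependence also differs in kind. Both expressions in Eq. 1 decrease with $F$ and diverge as $F\to0$. For the same potential $-Z/r$, the derived delay tends to $\pi/Z^2$ and initially increases. Neither expression is therefore the low-frequency delay. A delay that grows as $1/F$ at fixed frequency has to be a finite-frequency effect, as in the Keldysh–Rutherford estimate $\tau\propto\omega/F$ [11].

## IV. The ionic core

Now let $V=-Z/r$ only outside a core. The variables still separate for large $\eta$, so

$$
\Phi=(2\pi\eta)^{-1/2}\sum_jf_jX_jy_{j,+},\qquad w=\Big\|\sum_jf_jX_j\Big\|^2,
$$

where $j=n_1$ labels the solutions of Eq. 8. We use the standard one-level $R$-matrix description [17], and treat the channel sum order by order in $F$.

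Write $y_{j,\pm}=e^{\mp i\delta_j}(B_j\pm iA_j)$, with $A_j(a)=0$ and $B_j(a)>0$ at $a=F^{-1/4}$. By Appendix A, $\delta_j=\pi\nu_j+\pi/4$ to all orders. In terms of the real reactance matrix $K$,

$$
S=e^{i\delta}(1+iK)(1-iK)^{-1}e^{i\delta}.
$$

The matrix $K$ is the response of the region $\eta<a$, multiplied on both sides by the factors $1/B_j(a)$. Their squares are penetrabilities, bounded by $\mu=\exp[-2\kappa^3/(3F)+o(1/F)]$. Near the level,

$$
K=K_0(E)+\frac{gg^T}{2(E_K-E)},
$$

where $g$ is real and constant, $K_0$ is analytic, and both $K_0$ and $g^Tg$ are $O(\mu)$.

Put $M=(1-iK_0)^{-1}$. Inverting the rank-one term places the pole at $E_r=E_K-\frac i2g^TMg$. The residue of $S$ is $-iff^T$, by the same Wronskian identity as in Sec. II B. This gives

$$
f=e^{i\delta(E_r)}\tilde g,\qquad \tilde g=Mg\left(1+\tfrac i2g^TM'g\right)^{-1/2}.
$$

Now $M=1+iK_0+O(\mu^2)$, and $K_0(E_r)$ is real up to $O(\mu^2)$. Thus both $\Gamma$ and $\|\tilde g\|^2$ equal $g^Tg\,[1+O(\mu^2)]$.

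Expanding $w$ in $E_r-E_0=-i\Gamma/2$ then gives $\Lambda=1+\Gamma\tau_W+O(\mu^2)$, with

$$
\tau_W=\sum_j\frac{g_j^2}{\Gamma}\,\partial_E\delta_j+2\sum_{j<k}\frac{g_jg_k}{\Gamma}\sin(\delta_k-\delta_j)\,\langle X_j|\partial_EX_k\rangle .\tag{19}
$$

To all orders, the core enters only through $E_0$ and the decay amplitudes $g_j$. The second sum is an interference between parabolic channels, and is absent for hydrogen.

Let $s=Z/\kappa$. Equation 12 and its $\xi$ counterpart give

$$
\nu_j=s-j-\tfrac12+\tfrac32\lambda s(s-2j-1)+O(\lambda^2),
$$

$$
\nu_0=s-\tfrac12+\tfrac32\lambda s(s-1)+\tfrac18\lambda^2s(70s^2-105s+53)+O(\lambda^3).
$$

To find the amplitudes, compare with the field-free tail $r^{s-1}e^{-\kappa r}$. At leading order $X_j=\sqrt\kappa\,e^{-\kappa\xi/2}L_j(\kappa\xi)$, and $B_j\propto(\lambda\kappa\eta/4)^{\nu_j}e^{-\kappa\eta/2}$ with a $j$-independent constant. At large $\eta$ the tail contains $X_1$ with weight $(1-s)/(\kappa\eta)$ relative to $X_0$. Hence $g_1/g_0\simeq(1-s)\lambda/4$, and in general $g_j/g_0=O(\lambda^j)$.

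Also $\sin(\delta_1-\delta_0)\simeq3\pi s\lambda$ and $\langle X_0|\partial_EX_1\rangle\simeq1/(2\kappa^2)$. The interference term is therefore $\frac34(1-s)\lambda^2\,\pi Z/\kappa^3$. Adding $\pi\,\partial_E\nu_0$, we obtain

$$
\tau_W=\frac{\pi Z}{\kappa^3}\left[1+\frac32(5s-4)\lambda+\frac{630s^2-846s+377}{8}\lambda^2+O(\lambda^3)\right].\tag{20}
$$

Here $\kappa$ refers to the shifted energy $E_0=-I_p-\alpha F^2/2+\dots$, where $\alpha$ is the polarizability. Returning to $\kappa=\sqrt{2I_p}$ and using $\tau=d(\Gamma\tau_W)/d\Gamma$, we find

$$
\tau=\frac{\pi Z}{\kappa^3}\left[1+\frac32(5s-4)\lambda+\left(\frac{630s^2-756s+305}{8}-\frac32\alpha\kappa^4\right)\lambda^2+O(\lambda^3)\right].\tag{21}
$$

For $s=\kappa=1$ and $\alpha=9/2$ this reproduces Eq. 17 through second order. Appendix B confirms the opposite case $s\to0$, including the interference term, by an independent method.

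For a single-electron model of helium ($Z=1$, $I_p=0.90357$), Eq. 21 becomes

$$
\tau\simeq31.3\ \text{as}\times[1-0.17F+(1.93-0.83\alpha)F^2],
$$

which is almost independent of the field.

## V. The barrier

For $Z=0$, Eq. 12 gives $\nu_j=-j-\frac12$ identically, and Eq. 19 vanishes to all orders. Equation 7 still determines the remaining, exponentially small delay. We compute it for a zero-range potential.

Let $\mathcal G(E)=\mathcal R(E)+i\pi\rho(E)$ be the regular part, at the origin, of the outgoing Green function $G$ in the static field. Here

$$
\rho=\int\frac{d^2k}{(2\pi)^2}\chi_k^2,\qquad\chi_k(E)=2^{1/3}F^{-1/6}\operatorname{Ai}\!\left(\frac{k^2-2E}{(2F)^{2/3}}\right).
$$

The resonance condition sets $\mathcal G(E_r)$ equal to a real constant. Since $(G|G)=\mathcal G'$, the flux is exactly

$$
w=\frac{2\pi}{|\mathcal G'(E_r)|}\int\frac{d^2k}{(2\pi)^2}|\chi_k(E_r)|^2 .\tag{22}
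$$

To leading order in $\lambda$, $\chi_k^2$ and $\rho$ vary as $e^{2\tau_KE}$, while $\mathcal R'$ is constant. Let $E_R$ be the real root obtained by omitting $\rho$. Put $\Gamma_0=2\pi\rho/\mathcal R'$ at $E_R$, $\epsilon=\Gamma_0\tau_K$ and $\zeta=2\tau_K(E_r-E_R)$.

The resonance condition becomes $\zeta=-i\epsilon e^\zeta$, so $\zeta=-i\epsilon-\epsilon^2+\frac32i\epsilon^3+\dots$. It follows that

$$
\Gamma=\Gamma_0\left(1-\tfrac32\epsilon^2+\dots\right),\qquad w=\Gamma_0\frac{|e^\zeta|}{|1-\zeta|}=\Gamma_0\left(1-\tfrac52\epsilon^2+\dots\right).
$$

Hence $\ln\Lambda\simeq-\Gamma^2\tau_K^2$, and

$$
\tau=-2\Gamma\tau_K^2\,[1+O(\lambda)].\tag{23}
$$

The sign and the exponential factor agree with the sub-barrier recollision delay of [12]. Equation 23 fixes the prefactor for the depletion-free rate, without a strong-field approximation.

## VI. Concluding remarks

The results are collected below.

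| System | Field range | Low-frequency delay |
|---|---|---|
| $s$ state, one active electron | any $F$ | $d\ln(w/\Gamma)/d\Gamma$, Eq. 7 |
| Hydrogenic ground state | all orders in $F$ | Eqs. 15 and 17 |
| Core with Coulomb tail | all orders in $F$, explicit through $F^2$ | Eqs. 19 and 21 |
| Zero-range potential | leading nonzero term | $-2\Gamma\tau_K^2$, Eq. 23 |

Equation 7 is derived by matched asymptotic expansion under the two assumptions of Sec. II A. We have not proved remainder bounds for the time-dependent Schrödinger equation.

The results concern the low-frequency limit. They are not a fit to the helium data at $\gamma_K\approx0.8$–$4.3$ considered in [3], for which finite-frequency corrections [6,7] are needed. The corrections in $F$ apply to the momentum-integrated angular distribution, and may differ for a cut through the polarization plane.

**Conclusion.** At low frequency the attoclock delay is a property of the static Stark resonance at every field strength. To all orders in the field it is set by the Coulomb motion outside the barrier, and for hydrogen it follows from the Stark series and the static rate. Without the Coulomb tail, only an exponentially small delay remains.

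## Appendix A: Phase of the outgoing wave

Let $u=y'/y$, so that $u'+u^2+Q=0$, and put $x=F\eta/\kappa^2$. The formal solution $u=\sum_kF^ku_k(x)$ has $u_0=-\frac\kappa2\sqrt{1-x}$ and

$$
2u_0u_k=-\kappa^{-2}\frac{du_{k-1}}{dx}-\sum_{0<l<k}u_lu_{k-l}-Q_k .
$$

Here $Q_1=\beta_2/(\kappa^2x)$, $Q_2=1/(4\kappa^4x^2)$, and all higher $Q_k$ vanish. By induction $u_k$ is single-valued near $x=0$, with a pole of order at most $k$.

Define $\nu=\operatorname{Res}_{\eta=0}u$. Its coefficients are polynomials in $\beta_2$. Such residues are the usual perturbative quantization functions [18].

This $\nu$ is the one in Eq. 12. Indeed, at a perturbative eigenvalue $y=\sqrt\eta\,e^{-\kappa\eta/2}\sum_kF^kP_k(\eta)$, where the $P_k$ are polynomials and $P_0=L_{n_2}(\kappa\eta)$. Expanded in $F$ and $1/\eta$, its logarithmic derivative is the unique formal solution that begins with $-\kappa/2$. The $1/\eta$ coefficient is $n_2+\frac12$, because the higher orders in $F$ are derivatives of rational functions. This holds for every integer $n_2\ge0$, so the two polynomial series are inverse to each other.

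The solution $y_+$ is recessive along $\arg\eta=\pi/3$. Consider the upper half-plane with $|\eta|\ge a=F^{-1/4}$, and remove a fixed neighborhood of $x=1$. Every point of this region connects to that direction by a path on which the real part of the leading WKB exponent is monotone. The Liouville–Green error bounds [19] then show that the series represents $y_+'/y_+$ and its integral there, with error $O(a^{-m})$ for any $m$ when enough terms are kept. The same holds for $y_-$ in the lower half-plane. The bounds are uniform for $E$ in a small disc and for small $\arg F$.

On the negative axis the two solutions have the same series. Their exponentials in Eq. 10 also agree there, while the prefactors give $y_+/y_-=e^{-i\pi/2}$. Continue them from $-a$ to $a$ along the upper and lower semicircles, respectively. The two integrals of $u$ differ by a full circuit of the origin, so at $\eta=a$

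$$
\frac{y_+}{y_-}=e^{-i\pi/2-2\pi i\nu}[1+O(F^\infty)],\qquad\frac{y_+'}{y_+}-\frac{y_-'}{y_-}=O(F^\infty).\tag{A1}
$$

For real $E$, the upper semicircle alone gives $\arg y_+(a)=-\pi\nu-\pi/4$.

Finally, $Fa^2\to0$, so up to $\eta=a$ the regular solution $y_0$ approaches the field-free Whittaker function. On a small circle around the level, $y_0'/y_0\to\kappa/2$ and $y_\pm'/y_\pm\to-\kappa/2$ at $\eta=a$. Inserting Eq. A1 into $J_\pm=y_0y_\pm(y_\pm'/y_\pm-y_0'/y_0)$ gives Eq. 13.

Inside the circle $y_+(a)$ has no zero and $y_0(a)$ has one. By Rouché's theorem, $J_+$ has exactly one.

## Appendix B: Check at first order in the charge

Take a zero-range core with a weak Coulomb tail. The unperturbed standing wave is $\psi_E=\delta(E-H_F)|0\rangle/\sqrt\rho$, where $H_F=\mathbf p^2/2+Fz$. In a uniform field an energy shift is a translation. The Born approximation to the Wigner delay is therefore

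$$
\tau_W=-\frac\pi F\langle\psi_E|\partial_zV|\psi_E\rangle .
$$

Write both delta functions as integrals of the Volkov propagator over times $t_{1,2}=-i\vartheta/2\pm v$. The spatial integral is then a Gaussian average centered a distance $\bar z=\frac F2(\vartheta^2/4+v^2)$ downfield. The Coulomb force is harmonic, so the average of $-\partial_zV$ is $Z/\bar z^2$ up to exponentially small terms.

The $v$ integral gives $16\pi Z/(F^2\vartheta^3)$. With $\vartheta=2\tau_Kx$ we obtain

$$
\tau_W=\frac{\pi Z}{\kappa^3}\frac{I(9/2)}{I(3/2)},\qquad I(p)=\int_{1-i\infty}^{1+i\infty}x^{-p}e^{(x^3/3-x)/\lambda}dx .
$$

Expansion about $x=1$ gives $I(9/2)/I(3/2)=1-6\lambda+\frac{377}8\lambda^2+\dots$, which is the bracket of Eq. 20 at $s=0$.
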